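\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}

\title{A short proof of the structure tree theorem for vertex cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunwoody and Kr\"on proved that the optimally nested cuts of a cut system in a connected graph are the edges of a tree, invariant under the symmetries of the system. We give a short, self-contained proof for all cut systems and all connected graphs, locally finite or not. The proof keeps track only of which cuts meet which separators. Both the nestedness of the cuts and the connectedness of the tree come from the fact that a connected set cannot pass from one side of a separator to another without meeting it. We also obtain the stronger form of the theorem, in which the tree distinguishes ends and inseparable sets.
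\end{abstract}

\maketitle

\section{Introduction}

A \emph{cut-point} of a connected graph $X=(VX,EX)$ is a vertex $s$ for which $VX\setminus\{s\}$ is disconnected. The cut-points and the blocks of $X$ are the vertices of a tree. This tree can be written down without finding the blocks first.

\begin{exam}\label{exam:cutpoints}
Call the components of $VX\setminus\{s\}$ the sides of the cut-point $s$. Let $[s]$ be the set of all sides, of all cut-points, that contain $s$. For each side $C$ of $s$ draw an edge from $[s]$ to $[s]\cup\{C\}$. The result is the tree of cut-points and blocks. The vertex $[s]\cup\{C\}$ selects one side of every cut-point, namely the side that meets the block through which $s$ is attached to $C$.
\end{exam}

Tutte \cite{Tutte} found a similar tree for the separating pairs of a $2$-connected graph. Dunwoody \cite{Dunwoody} found one for finite sets of edges that separate ends, and deduced Stallings' theorem on groups with more than one end. In \cite{DK} Dunwoody and Kr\"on gave axioms for \emph{cut systems}, which cover both situations and allow separating sets of vertices of any finite size. Among the cuts with smallest boundary they select the \emph{optimally nested} ones, which fail to be nested with as few of the others as possible. Their main theorem \cite[Theorem~8.1]{DK} says that these cuts are the edges of a tree, on which every group of automorphisms preserving the system acts.

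In this paper we show that the recipe of Example~\ref{exam:cutpoints} produces this tree in general. The whole argument is in Sections~\ref{sec:cuts} to~\ref{sec:trees}, and it quotes no other result. The theorem is stated as Theorem~\ref{theo:main}, and its strengthening \cite[Theorem~8.6]{DK} as Theorem~\ref{theo:strong}.

The proof in \cite{DK} works with inclusions between cuts and their complements, and this has three costs. First, a separator may leave components that are not cuts. These \emph{slices} spoil the inclusions, so the graph and the cut system are replaced by auxiliary ones. Secondly, one needs a lemma on how a third cut is nested with the corners of two given cuts. Thirdly, vertices of the tree are classes of a relation whose transitivity is checked case by case.

Later proofs keep some or all of these steps. Kr\"on's short proof \cite{Kroen} is for edge cuts and uses the corner lemma. So does the short proof of Carmesin and Kurkofka \cite{CK}, which is for finite and locally finite graphs and quotes the passage from a nested set to a tree. For arbitrary graphs, Carmesin, Hamann and Miraftab \cite{CHM} treat components with too small a boundary separately, and take the corner lemma and the equivalence relation from \cite{CDHS}. Closest to our approach is that of Elbracht, Kneip and Teegen \cite{EKT}. They find a nested set of separators by means of an abstract splinter lemma, and then return to separations and apply a representation theorem for tree sets. The papers \cite{CDHS,CHM,CK,EKT} also treat separators of different sizes together, which we do not attempt.

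None of the three steps occurs in our proof. The inequality behind nestedness is obtained by counting the connected sets that meet a separator (Lemma~\ref{lemm:inequality}). The tree is built in the given graph, directly from the sets of cuts that meet each separator (Theorem~\ref{theo:tree}). These two arguments are our contribution.

The other ingredients are known. The plan of uncrossing two optimal cuts, and the inequality it needs, are due to Dunwoody and Kr\"on. Crossing as a symmetric relation on separators appears in Parra and Scheffler \cite{PS} and in \cite{EKT}. The finiteness lemma is Halin's \cite{Halin}; see also Thomassen and Woess \cite{TW}. Representing vertices by sets of cuts, so that the ends of an edge differ in one element, is a device of Dicks and Dunwoody \cite{DD}; see also Dicks' account \cite{Dicks}, which follows Roller. Counting connected sets is in the spirit of Bergman's counting of paths \cite{Bergman}.

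\section{Cuts, separators and sides}\label{sec:cuts}

Throughout, $X$ is a connected graph. For $C\subset VX$ let $NC$ be the \emph{boundary} of $C$, the set of vertices outside $C$ with a neighbour in $C$, and let $C^*=VX\setminus(C\cup NC)$. A \emph{corner} of two sets $C,D$ is a set $E\cap F$ with $E\in\{C,C^*\}$ and $F\in\{D,D^*\}$. Its \emph{links} are $E\cap ND$ and $F\cap NC$. Changing the choice of both $E$ and $F$ gives the \emph{opposite} corner. The next two definitions are those of \cite{DK}.

\begin{defi}
A \emph{cut system} is a non-empty family $\cc$ of non-empty connected sets $C\subset VX$, called \emph{cuts}, with $NC$ finite and $(C^*)^*=C$, such that the following hold for all $C,D\in\cc$.
\begin{itemize}
\item[(A1)] Whenever two opposite corners of $C,D$ both contain cuts, each component of these corners that contains a cut is itself a cut.
\item[(A2)] Some two opposite corners of $C,D$ both contain cuts.
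\end{itemize}
\end{defi}

\begin{defi}
Let $\kappa$ be the least size of the boundary of a cut. A cut $C$ is \emph{thin} if $|NC|=\kappa$. Two cuts are \emph{nested} if they have a corner that contains no cut and whose two links are empty. For a thin cut $C$, let $\mu(C)$ be the number of thin cuts not nested with $C$. The thin cuts that minimize $\mu$ are \emph{optimally nested}.
\end{defi}

Fix a cut system $\cc$. By a \emph{separator} we always mean the boundary $S$ of a thin cut. The \emph{sides} of $S$ are the cuts with boundary $S$. They are components of $VX\setminus S$. The axioms with $C=D$, together with the minimality of $\kappa$, show that $S$ has at least two sides and that every component of $VX\setminus S$ containing a cut is a side. We shall make repeated use of the following obvious fact.
\begin{itemize}
\item[($*$)] \emph{If $C$ and $C'$ are distinct sides of $S$, then every connected set that meets both $C\cup S$ and $C'\cup S$ meets $S$.}
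\end{itemize}

Two cuts are \emph{opposite} for separators $R,S$ if they are components of $VX\setminus(R\cup S)$ lying in different sides of $R$ and in different sides of $S$. If $R=NC$ and $S=ND$, then two cuts that are components of opposite corners of $C,D$ have this property. So by (A2) and (A1), \emph{any two separators have a pair of opposite cuts}. The usual submodularity count gives the following.

\begin{lemm}\label{lemm:opposite}
Let $A,B$ be opposite cuts for $R,S$. Then $P=NA$ and $Q=NB$ are separators, $P\cup Q=R\cup S$ and $P\cap Q=R\cap S$.
\end{lemm}

\begin{proof}
Clearly $P\cup Q\subset R\cup S$. A vertex with neighbours in both $A$ and $B$ lies in $R$ and in $S$, so $P\cap Q\subset R\cap S$. Hence
\[2\kappa\le |P|+|Q|=|P\cup Q|+|P\cap Q|\le|R\cup S|+|R\cap S|=2\kappa,\]
and equality holds throughout.
\end{proof}

\begin{defi}
For separators $R,S$ let $n(R,S)$ be the number of sides of $R$ that meet $S$. We say that $R$ \emph{crosses} $S$ if $n(R,S)=2$.
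\end{defi}

\begin{lemm}\label{lemm:cross}
Let $R$ and $S$ be separators.
\begin{enumerate}
\item[(i)] Each vertex of $S\setminus R$ lies in a side of $R$. If $R\ne S$, then $n(R,S)\in\{1,2\}$.
\item[(ii)] If $R$ crosses $S$, then every side of $S$ meets $R$. Consequently $S$ has exactly two sides and crosses $R$.
\item[(iii)] A side $C$ of $R$ and a side $D$ of $S$ are nested if and only if $R$ and $S$ do not cross.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Take opposite cuts $A,B$, lying in the sides $C,C'$ of $R$. Lemma~\ref{lemm:opposite} gives $S\subset NA\cup NB\subset C\cup C'\cup R$. If $R\ne S$, then $S\setminus R\ne\emptyset$ because $|R|=|S|$.

(ii) Let $x,y\in S$ lie in different sides of $R$. For any side $D$ of $S$ the set $D\cup\{x,y\}$ is connected, so $D$ meets $R$ by ($*$). The rest follows from (i).

(iii) If $R$ and $S$ cross, then by (ii) no link is empty. If $R=S$, then all links are empty, and so is one of $C\cap D$ and $C\cap D^*$. In the remaining case (i) shows that $S$ misses some $E\in\{C,C^*\}$ and $R$ misses some $F\in\{D,D^*\}$. The links of $E\cap F$ are then empty, so any component of $E\cap F$ has its boundary in $R\cap S\subsetneq R$. It is therefore a component of $VX\setminus R$ but not a side, and contains no cut.
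\end{proof}

By (ii) and (iii), $\mu(C)$ is twice the number of separators that cross $S=NC$. We also write $\mu(S)$ for this number.

\section{Finitely many separators}\label{sec:finite}

A separator \emph{splits} a set of vertices if two of its sides meet that set. We include a proof of the form of Halin's lemma \cite[2.4]{Halin} that we need.

\begin{lemm}\label{lemm:finite}
A finite set of vertices is split by only finitely many separators. In particular, $\mu(S)$ is finite for every separator $S$.
\end{lemm}

\begin{proof}
Otherwise some pair $\{x,y\}$ is split by all members of an infinite set $\cu$ of separators. A set contained in infinitely many members of $\cu$ has fewer than $\kappa$ elements, so there is a maximal such set $K$, possibly empty. Choose $S\in\cu$ containing $K$, and $s\in S\setminus K$. Since $s$ has a neighbour in every side of $S$, some path from $x$ to $y$ meets $S$ only in $s$. This path avoids $K$ and meets every member of $\cu$. One of its finitely many vertices can therefore be added to $K$, contrary to maximality.
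\end{proof}

\section{Optimally nested cuts}\label{sec:optimal}

\begin{lemm}\label{lemm:inequality}
Let $R,S$ be crossing separators, and let $P,Q$ be the boundaries of opposite cuts $A,B$ for $R,S$. Then
\[\mu(P)+\mu(Q)<\mu(R)+\mu(S).\]
\end{lemm}

\begin{proof}
A set that meets $P$ or $Q$ meets $R$ or $S$. By ($*$), a connected set that meets both $P$ and $Q$ meets both $R$ and $S$. Summing over the sides of an arbitrary separator $U$, we get
\[n(U,P)+n(U,Q)\le n(U,R)+n(U,S).\]
If $U\not\subset R\cup S$, then each term is $1$ or $2$, so $U$ crosses at most as many of $P,Q$ as of $R,S$. If $U\subset R\cup S$, then $U$ misses $A$ and $B$, so it crosses neither $P$ nor $Q$, by Lemma~\ref{lemm:cross}(ii). Now sum over $U$. The resulting inequality is strict because $U=R$ is of the second kind and crosses $S$.
\end{proof}

\begin{theo}\label{theo:optimal}
The boundaries of two optimally nested cuts do not cross.
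\end{theo}

\begin{proof}
If they did, Lemma~\ref{lemm:inequality} would give a separator with a smaller value of $\mu$.
\end{proof}

\section{Separators and trees}\label{sec:trees}

In this section and the next, $\cs$ is any non-empty set of separators no two of which cross, and $\cn$ is the set of all their sides. By Lemma~\ref{lemm:cross}(i), if $R,S\in\cs$ are distinct, then exactly one side of $R$ meets $S$, and this side contains $S\setminus R$.

\begin{lemm}\label{lemm:system}
The set $\cn$ is a cut system, and its elements are pairwise nested.
\end{lemm}

\begin{proof}
Nestedness is Lemma~\ref{lemm:cross}(iii). Both axioms pass from $\cc$ to $\cn$ once we know that any opposite cuts $A,B$ for $R,S\in\cs$ belong to $\cn$. Of the two sides of $R$ containing $A$ and $B$, one misses $S$, say the first. That side equals $A$, so $NA=R$. Lemma~\ref{lemm:opposite} then forces $NB=S$.
\end{proof}

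\begin{defi}\label{defi:tree}
For $S\in\cs$ let $[S]$ be the set of cuts in $\cn$ that meet $S$. The directed graph $T(\cn)$ has edge set $\cn$. The edge $C$ runs from
\[o(C)=[NC]\qquad\text{to}\qquad t(C)=[NC]\cup\{C\},\]
and the vertices are the subsets of $\cn$ that occur in this way.
\end{defi}

The set $[S]$ contains one side of each member of $\cs$ except $S$, while $t(C)$ contains one side of every member. So $T(\cn)$ is bipartite, with \emph{white} vertices $[S]$, which correspond bijectively to the separators in $\cs$, and \emph{black} vertices $t(C)$.

\begin{theo}\label{theo:tree}
The graph $T(\cn)$ is a tree.
\end{theo}

\begin{proof}
The two ends of an edge $C$ differ in the element $C$ and in nothing else. So $C$ is the only edge between the vertices that contain $C$ and those that do not, and it lies on no cycle.

It remains to join $[R]$ to $[S]$ for distinct $R,S\in\cs$. Let $C$ be the side of $R$ that meets $S$, let $D$ be the side of $S$ that meets $R$, and put
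\[I(R,S)=\{U\in\cs\mid \text{no side of $U$ meets both $R$ and $S$}\}.\]
This set contains $R$ and $S$. Its other members split $R\cup S$, so it is finite by Lemma~\ref{lemm:finite}. We use induction on its size.

If $I(R,S)=\{R,S\}$, then $t(C)=t(D)$, since both contain $C$, $D$ and the same side of every other member of $\cs$. Thus the edges $C,D$ join $[R]$ to $[S]$.

Otherwise take $U\in I(R,S)\setminus\{R,S\}$. By ($*$), every connected set that meets $R$ and $S$ meets $U$. This gives $I(R,U)\subset I(R,S)$. Applied to $D\cup\{y\}$ with $y\in S\setminus U$, it also shows that $D$ meets $U$, so that $S\notin I(R,U)$. By induction $[R]$ is joined to $[U]$, and by symmetry so is $[S]$.
\end{proof}

The first paragraph of the proof also shows that an edge divides the tree as the cut divides the graph. After the edge $C$ is deleted, $[S]$ lies in the component of $t(C)$ if and only if $S$ meets $C$.

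\begin{exam}
As in \cite[Example~1.2]{DK}, start from a cycle $x_1x_2x_3x_4$, and glue a copy of $K_4$ along each of its edges. Take as cuts the components left by deleting two of the $x_i$. The two diagonals cross, and the four separators $S_i=\{x_i,x_{i+1}\}$, with indices modulo $4$, have $\mu(S_i)=0$. Let $\cs$ consist of the $S_i$ and let $C_i$ be the larger side of $S_i$. Then $[S_i]=\{C_j\mid j\ne i\}$, so the four edges $C_i$ end at the same black vertex $\{C_1,C_2,C_3,C_4\}$. The four smaller sides end at leaves.
\end{exam}

\section{Blocks}\label{sec:blocks}

This section only serves to confirm that $T(\cn)$ is the same tree as in \cite{DK}. There the edge $C$ runs from $NC$ to the class of $C$ under a relation $\sim$, and the \emph{block} of a class is the intersection of the sets $C\cup NC$ over its members. The relation is defined after the slices have been deleted. By Lemma~\ref{lemm:cross}(i) no separator meets a slice, so this deletion does not change which cuts meet which separators, and has no effect on Definition~\ref{defi:tree}. For the comparison we may therefore suppose that, for $S\in\cs$, all components of $VX\setminus S$ are sides. Then $C\sim D$ means that $C=D$, or that $D$ is minimal among the cuts in $\cn$ that properly contain $C^*$.

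\begin{prop}
In this situation $C\sim D$ if and only if $t(C)=t(D)$.
\end{prop}

\begin{proof}
Let $C\ne D$ have boundaries $R,S$. Say that $D$ \emph{faces} $C$ if $D$ meets $R$ and $C$ meets $S$. In that case each component of $C^*$ misses $S$ and has a neighbour in $R\cap D$, so $C^*\subsetneq D$. Conversely, if $C^*\subsetneq D$, then the connected set $D$ meets $R$. Hence $S\ne R$, and the side of $R$ that meets $S$ can only be $C$.

Both conditions in the proposition thus imply that $D$ faces $C$, so assume this. Then $t(C)\ne t(D)$ if and only if there is some $U\in I(R,S)\setminus\{R,S\}$. Given such a $U$, both $C$ and $D$ meet $U$, as in the proof of Theorem~\ref{theo:tree}. The side $E$ of $U$ that meets $R$ therefore faces $C$. It misses $S$ and has a neighbour in $D$, so $E\subsetneq D$. Conversely, if $E\in\cn$ faces $C$ and $E\subsetneq D$, then $E$ meets $R$ and misses $S$, and $NE$ is such a $U$.
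\end{proof}

\section{Structure trees}\label{sec:main}

Putting Sections~\ref{sec:optimal} and~\ref{sec:trees} together gives the theorem of Dunwoody and Kr\"on.

\begin{theo}\label{theo:main}
Let a group $G$ act on a connected graph $X$ and preserve a cut system $\cc$. Then the optimally nested thin cuts of $\cc$ form a nested $G$-invariant cut system $\cn$, and $T(\cn)$ is a $G$-tree with edge set $\cn$.
\end{theo}

\begin{proof}
The set $\cn$ consists of all sides of the separators that minimize $\mu$. No two of these separators cross, by Theorem~\ref{theo:optimal}, so Lemma~\ref{lemm:system} and Theorem~\ref{theo:tree} apply. The group $G$ preserves $\mu$, and hence $\cn$. Its action on the subsets of $\cn$ commutes with $o$ and $t$.
\end{proof}

The same lemmas give the stronger form of the theorem. A set $Y$ of more than $\kappa$ vertices is \emph{$\kappa$-inseparable} if $Y\setminus Z$ lies in a single component of $VX\setminus Z$ whenever $|Z|\le\kappa$. An \emph{end} is a class of rays, two rays being equivalent if no finite set of vertices separates their tails. Let $\Omega$ be a set whose elements are ends or $\kappa$-inseparable sets. For $\omega\in\Omega$ and $|Z|\le\kappa$, let $Z(\omega)$ be the component of $VX\setminus Z$ that contains a tail of each ray of $\omega$, or the set $\omega\setminus Z$, respectively. We say that $Z$ \emph{separates} $\omega$ from $\omega'$ if $Z(\omega)\ne Z(\omega')$.

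\begin{defi}
Suppose that $\kappa$ is the least size of a set separating two elements of $\Omega$. A cut system is an \emph{$\Omega$-cut system} if its cuts are the sets $Z(\omega)$, where $\omega\in\Omega$ and $Z$ is a set of $\kappa$ vertices that separates some two elements of $\Omega$.
\end{defi}

By minimality such a cut $Z(\omega)$ has boundary $Z$, so these sets $Z$ are the separators.

\begin{lemm}\label{lemm:omega}
In an $\Omega$-cut system, let $R$ and $S$ be separators that both separate $\omega$ from $\omega'$. Then there are opposite cuts for $R,S$ whose boundaries $P,Q$ have the following property. Every element of $\Omega$ separated from $\omega$ by $R$ or $S$ is separated from $\omega$ by $P$, and the same holds for $\omega'$ and $Q$.
\end{lemm}

\begin{proof}
Put $C=R(\omega)$, $D=S(\omega)$ and $P=(C\cup R)\cap(D\cup S)\cap(R\cup S)$, and define $Q$ in the same way from $\omega'$. Then $P\cup Q\subset R\cup S$ and $P\cap Q\subset R\cap S$, so $|P|+|Q|\le2\kappa$. Say $|P|\le\kappa$.

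We have $(C\cup R)\cap(D\cup S)=(C\cap D)\cup P$ and $N(C\cap D)\subset P$, so $A=P(\omega)$ is a component of $C\cap D$. If $R$ separates $\omega$ from $\eta$, then $R(\eta)$ misses both $P$ and $A$, so $P$ separates $\omega$ from $\eta$. The same applies to $S$. In particular $P$ separates $\omega$ from $\omega'$. Hence $|P|=\kappa$ and $A$ is a cut with boundary $P$. It follows that $|Q|\le\kappa$, and the same argument applies to $B=Q(\omega')$. The cuts $A,B$ are opposite.
\end{proof}

\begin{theo}\label{theo:strong}
Let $\cc$ be an $\Omega$-cut system. For each pair of elements of $\Omega$ that some separator separates, take all separators that do so with the least value of $\mu$. The sides of all these separators form a nested cut system $\cn\subset\cc$, which separates every pair that $\cc$ separates. Every group of automorphisms of $X$ that preserves $\Omega$ preserves $\cn$ and acts on the tree $T(\cn)$.
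\end{theo}

\begin{proof}
By Section~\ref{sec:trees} we need only show that no two chosen separators cross, and here we follow \cite{DK}. Suppose that $R$, chosen for $\omega_1,\omega_2$, crosses $S$, chosen for $\omega_3,\omega_4$.

If each of $R,S$ separates both pairs, then $\mu(R)=\mu(S)$. Apply Lemma~\ref{lemm:omega} to $\omega_1,\omega_2$. Both $P$ and $Q$ separate this pair.

Otherwise we may assume that $S(\omega_1)=S(\omega_2)$. After renaming within the pairs, $S$ separates $\omega_3$ from both $\omega_1$ and $\omega_2$, and $R$ separates $\omega_3$ from $\omega_1$. Apply Lemma~\ref{lemm:omega} to $\omega_1,\omega_3$. Then $P$ separates $\omega_1$ from $\omega_2$, and $Q$ separates $\omega_3$ from $\omega_4$.

In either case $\mu(P)\ge\mu(R)$ and $\mu(Q)\ge\mu(S)$, contrary to Lemma~\ref{lemm:inequality}.
\end{proof}

\end{document}
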